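\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\OH}{\mathbb O_H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

\title{\bf The Optimal Degree Gap in Hopfological Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

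\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finite dimensional connected graded Hopf algebra, and let $N$ be the largest order of a root of its Hilbert series. We show that if a positive $H$-module algebra vanishes in degrees $0<d<N/2$, then every compact hopfological module has a finite-cell representative, and the Grothendieck group is free on the cells. The bound is optimal whenever the antipode is an involution, in particular for every $H$ in odd characteristic. For $p$-DG algebras it lowers the known gap from $2p-2$ to $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact object of a derived category is in general only a direct summand of an object built from projective modules in finitely many steps. These summands are the main obstacle to computing the Grothendieck group. For a positively graded DG algebra with semisimple, closed degree zero part, Schn\"urer \cite{Sch} and Keller--Nicol\'as \cite{KN} showed that they give nothing new.

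Khovanov's hopfological algebra \cite{Kh} replaces the differential by an action of a finite dimensional Hopf algebra $H$. Its purpose is categorification at roots of unity, so Grothendieck groups are its central invariants. The foundations were laid by Qi \cite{Qi1}, and recast $\infty$-categorically in \cite{GJN}. Qi proved that every compact object of the derived category $\cD(A,H)$ is a summand of a finite extension of modules $A\otimes V$. He also computed $K_0$ for smooth basic algebras with trivial action \cite[Sections 7.2, 9.2]{Qi1}.

The analogue of Schn\"urer's theorem, considered for $p$-DG algebras in \cite{EQ}, turns out to need an extra hypothesis. Let $H$ be connected graded with top degree $\ell$. Qi \cite{Qi2} recently proved that summands are unnecessary for a positive algebra $A$ if $A_d=0$ for $0<d<\ell$. For $p$-DG algebras, with $\deg\partial=2$ and $\ell=2p-2$, he also found counterexamples generated in any degree $r\le p/2$. Thus the right gap was known to lie between $p/2$ and $2p-2$ in that case.

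In the present work we determine the gap. The roots of the Hilbert series $h(q)$ of $H$ are roots of unity. Let $N$ be the largest of their orders. We prove (Theorem \ref{thm-main}) that the condition
\[
A_d=0\qquad\text{for }0<d<N/2
\]
forces every compact object to have a finite-cell representative, so that $K_0(A,H)$ is free over $\Z[q^{\pm1}]/(h(q))$ on the cells. Conversely, suppose that the antipode satisfies $S^2=\Id$. This is automatic in odd characteristic, and for commutative or cocommutative $H$. Then every smaller gap admits an eight dimensional commutative counterexample (Theorem \ref{thm-sharp}). One has $N/2<\ell$ unless $\dim H=2$. For $r$ commuting $p$-differentials of degree two, the optimal gap is $p$, whereas $\ell=2r(p-1)$.

The paper is arranged as follows. Section 2 relates $N$ to the degrees of syzygies over $H$. Section 3 constructs, for each $0\le s<2/N$, a Bridgeland stability condition on the bounded derived category of graded $H$-modules for which the grading shift lowers phases by exactly $s$. We increase $s$ gradually from zero. Since $X\otimes H$ is always free, the deformation can continue as long as $h(e^{\pi\ii s})\neq0$. Section 4 proves the main theorem by a d\'evissage that tolerates a small error in the phases. This tolerance lets us allow $A_{N/2}\ne0$, although $s=2/N$ is never reached. Section 5 contains the counterexamples.

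Several ideas come from elsewhere. Stability conditions rotated by an autoequivalence were studied by Toda \cite{To} and Ikeda--Qiu \cite{IQ}; see \cite{ALT} for recent existence results on hypersurface categories. Our key estimate is a mass--Hom bound in the spirit of \cite{HLR}. Lemma \ref{lemma-simple} adapts Polishchuk's method of inducing $t$-structures \cite{Po}, as used by Li \cite{Li}. The d\'evissage is a quantitative relative of that of Burklund--Levy \cite{BL}. The counterexamples use the retract of \cite[Example 5.6]{ABI} and \cite{Qi2}, and replace Qi's trace obstruction by one in higher Hochschild homology.

Two limitations should be stated. We do not prove optimality in characteristic two when $S^2\ne\Id$, although Theorem \ref{thm-main} holds there. Also, under his larger gap Qi constructs a bounded $t$-structure on the compact derived category, which we do not claim under ours.

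\section{The base category}

Throughout, $H=\bigoplus_{n\ge0}H_n$ is a finite dimensional graded Hopf algebra over a field $\Bbbk$, with no sign rule, such that $H_0=\Bbbk\ne H$. Modules are graded left modules, and $(q^nM)_j=M_{j-n}$. We call the internal degree \emph{weight} when it must be distinguished from the degree in a complex. Put $h(q)=\sum_n\dim(H_n)q^n$ and $\ell=\deg h$.

\subsection{The Hilbert series}

The following structure is classical for cocommutative $H$.

\begin{lemma}\label{lemma-series}
The field $\Bbbk$ has characteristic $p>0$. There are surjections of graded Hopf algebras
\[
H=H^0\lra H^1\lra\cdots\lra H^r=\Bbbk,\qquad H^{a+1}=H^a/\partial_aH^a,
\]
where $\partial_a$ is central and primitive of weight $d_a>0$, and $H^a$ is free over its subalgebra $\Bbbk[\partial_a]/(\partial_a^p)$. If $p$ is odd, then $S^2=\Id$.
\end{lemma}

\begin{proof}
Elements of least positive weight are primitive. Let $\partial\neq0$ be a homogeneous primitive element of largest weight. If $\partial$ commutes with everything of weight less than $n$, and $x\in H_n$ with $n>0$, then $[\partial,x]$ is primitive and hence zero. So $\partial$ is central.

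Let $n\geq2$ be least with $\partial^n=0$. Applying $\Delta$ gives $\binom nj=0$ in $\Bbbk$ for $0<j<n$. Thus $\Bbbk$ has characteristic $p>0$ and $p\mid n$. As $\partial^p$ is primitive, $n=p$. A finite dimensional Hopf algebra is free over any Hopf subalgebra \cite[Chapter 3]{Mo}, and induction gives the chain.

Neither $H$ nor $H^*$ has nontrivial grouplike elements. Radford's formula \cite{Ra}, which expresses $S^4$ through conjugations by such elements, gives $S^4=\Id$. Suppose that $S^2=\Id$ in weights less than $n$, and let $x\in H_n$. Then $y=S^2x-x$ is primitive, so $S^2y=y$ and $x=S^4x=x+2y$. For odd $p$ we get $y=0$.
\end{proof}

It follows that $h(q)=\prod_a(1-q^{pd_a})/(1-q^{d_a})$ and $\ell=(p-1)\sum_ad_a$.

\begin{defn}
Let $N=N(H)=p\max_ad_a$. Equivalently, $N$ is the largest multiplicative order of a complex root of $h$.
\end{defn}

\subsection{Syzygies}

Over $K=\Bbbk[\partial]/(\partial^p)$, with $\partial$ of weight $d$, the minimal resolution of $\Bbbk$ has differentials $\partial$ and $\partial^{p-1}$ alternately. Its $j$-th term is $q^{w_j}K$, where
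\begin{equation}\label{eq-w}
w_{2i}=ipd,\qquad w_{2i+1}=ipd+d,\qquad\text{so that}\quad w_j\le jpd/2.
\end{equation}
Let $t_i$ be the largest weight of $\Tor^H_i(\Bbbk,\Bbbk)$.

\begin{lemma}\label{lemma-slope}
We have $t_i\le iN/2$ for all $i$. There is a constant $c$ such that $t_i\ge iN/2-c$ for infinitely many odd $i$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $K$ be generated by $\partial_0$, and put $d=d_0$. Each $\Tor_b^K(\Bbbk,\Bbbk)$ is one dimensional, so the change of rings spectral sequence reads
\[
E^2_{a,b}=\Tor_a^{H^1}(\Bbbk,\Bbbk)\otimes\Tor_b^K(\Bbbk,\Bbbk)\Longrightarrow\Tor^H_{a+b}(\Bbbk,\Bbbk).
\]
It preserves weights, and the first claim follows from \eqref{eq-w}.

A minimal resolution shows that $t_{i-1}\ge t_i-\ell$, so we may ignore parity in the second claim. If $pd=N$, restricting that resolution to $K$ gives $t_i+\ell\ge w_i$, which suffices.

Otherwise $N(H^1)=N>pd$. Call $iN/2-w$ the \emph{defect} of a class of degree $i$ and weight $w$. It lies in $\frac12\Z_{\ge0}$. By induction there is a least defect $c$ that occurs in $\Tor^{H^1}_i(\Bbbk,\Bbbk)$ for infinitely many $i$. The defect of $\Tor_b^K(\Bbbk,\Bbbk)$ tends to infinity with $b$. Hence only finitely many $E^2_{a,b}$ contain classes of defect less than $c$. Differentials lower the defect by $N/2$, and none hits the row $b=0$. So the classes of defect $c$ in $E^2_{i,0}$ survive for large $i$.
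\end{proof}

\subsection{Examples}

\begin{itemize}
\item For $H=\Bbbk[\partial]/(\partial^p)$ with $\deg\partial=2$, module algebras are $p$-DG algebras. Here $N/2=p$ and $\ell=2p-2$.
\item For the tensor product of $r$ copies of this algebra, $N/2=p$ and $\ell=2r(p-1)$.
\item Let $H$ be the restricted enveloping algebra of a finite dimensional positively graded restricted Lie algebra $\mathfrak g$. By the PBW theorem, $N$ is $p$ times the top degree of $\mathfrak g$.
\end{itemize}

\section{Stability conditions}

In this section $\cD$ is the ordinary bounded derived category of finite dimensional $H$-modules. For $X\in\cD$, let $\|X\|$ be the total dimension of its cohomology. The \emph{weights of $X$} are those occurring in its cohomology. Note that $X$ is an iterated extension of $\|X\|$ objects of the form $q^n\Bbbk[-i]$. Truncation by weight gives exact functors and a triangle $X_{\ge w}\to X\to X_{<w}$.

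\subsection{Masses and deformations}

We recall some notions from \cite{Br}. A stability condition $\sigma=(Z,\cP)$ consists of a homomorphism $Z:K_0(\cD)\to\mathbb C$ and additive subcategories $\cP(\phi)$, $\phi\in\mathbb R$, of \emph{semistable objects of phase $\phi$}. One requires that $\cP(\phi+1)=\cP(\phi)[1]$, that there are no nonzero maps from higher to lower phase, and that $Z(E)\in\mathbb R_{>0}e^{\pi\ii\phi}$ for $0\ne E\in\cP(\phi)$. Finally, each object $X$ must have a finite Harder--Narasimhan (HN) filtration, with semistable factors $E_j$ of strictly decreasing phases.

Write $\phi^\pm(X)$ for the extreme phases, and $m_\sigma(X)=\sum_j|Z(E_j)|$ for the \emph{mass}. For an interval $I$, the category $\cP(I)$ consists of the objects with all phases in $I$. The distance $d(\sigma,\tau)$ is the supremum of $|\phi_\sigma^\pm(X)-\phi_\tau^\pm(X)|$ over $X\ne0$. We use two results of Bridgeland \cite[Lemma 6.4; Theorem 7.1 and its proof]{Br}.
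\begin{enumerate}
\item[(B1)] Two stability conditions with the same $Z$ and distance less than $1$ are equal.
\item[(B2)] Suppose that the quasi-abelian category $\cP(I)$ has finite length for every interval $I$ of length less than $1$. Let $0<\eps<1/20$, and let $W:K_0(\cD)\to\mathbb C$ satisfy $|W(E)-Z(E)|<\sin(\pi\eps)|Z(E)|$ for all nonzero semistable $E$. Then $W$ is the central charge of a stability condition within distance $\eps$ of $\sigma$.
\end{enumerate}

Mass is additive on direct sums, and subadditive on distinguished triangles (cf.\ \cite{Ik}). To see the latter, consider $\sum_j|Z(E_j)|\,|\sin\pi(\phi_j-\theta)|$, where $\phi_j$ is the phase of $E_j$. This is the sum of the nonnegative additive function $\mathrm{Im}(e^{-\pi\ii\theta}Z)$ over the cohomology objects of $X$ in the heart $\cP((\theta,\theta+1])$. It is therefore subadditive, and its integral over $0\le\theta\le1$ is $2m_\sigma(X)/\pi$.

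\begin{lemma}\label{lemma-deform}
Let $\sigma=(Z,\cP)$ satisfy $\|X\|\le Cm_\sigma(X)$ for all $X$. Let $0<\eps<1/20$, and suppose that $|W(q^n\Bbbk)-Z(q^n\Bbbk)|\le\delta$ for all $n$, where $C\delta<\sin\pi\eps$. Then there is a unique stability condition $\tau$ with central charge $W$ and $d(\sigma,\tau)\le1/2$. It satisfies $d(\sigma,\tau)\le\eps$ and $\frac12m_\sigma\le m_\tau\le2m_\sigma$.
\end{lemma}

\begin{proof}
Nonzero objects have mass at least $1/C$. If $I$ has length less than $1$ and midpoint $\theta$, the additive function $\mathrm{Re}(e^{-\pi\ii\theta}Z)$ therefore has a positive lower bound on the nonzero objects of $\cP(I)$. So $\cP(I)$ has finite length. Moreover $|W(X)-Z(X)|\le C\delta\,m_\sigma(X)$ for all $X$. Now (B2) gives $\tau$, and (B1) gives uniqueness.

If $E$ is $\sigma$-semistable,\[
\cos(\pi\eps)\,m_\tau(E)\le|W(E)|\le(1+\sin\pi\eps)\,m_\sigma(E).
\]
If $E$ is $\tau$-semistable,
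\[
\cos(\pi\eps)\,m_\sigma(E)\le|Z(E)|\le m_\tau(E)+\sin(\pi\eps)\,m_\sigma(E).
\]
The comparison of masses follows by subadditivity.
\end{proof}

\subsection{Simple modules}

\begin{lemma}\label{lemma-simple}
Suppose that a stability condition satisfies $\phi^-(qX)\ge\phi^-(X)-2/N$ for all $X\ne0$. Then every $q^n\Bbbk$ is semistable.
\end{lemma}

\begin{proof}
Fix $\theta$. Let $\cU$ consist of the bounded above complexes with no nonzero derived maps to $\cP(\le\theta)$. It is closed under extensions and summands, and $\cU\cap\cD=\cP(>\theta)$. For $0\le w\le jN/2$, the functor $q^w[j]$ preserves $\cP(>\theta)$. Its inverse then preserves $\cP(\le\theta)$, so $q^w[j]$ preserves $\cU$.

Let $P$ be a projective resolution of some $U\in\cP(>\theta)$. We claim that $H^a\otimes_HP\in\cU$ for every $a$. This holds for $a=0$. By Lemma \ref{lemma-series}, $H^{a+1}$ has a resolution by the bimodules $q^{w_j}H^a$, with $w_j$ as in \eqref{eq-w} for $d=d_a$. Tensor it with $P$. The first $J$ columns form an iterated extension of the objects $q^{w_j}(H^a\otimes_HP)[j]$, which lie in $\cU$ by induction. The remaining columns have no maps to a given bounded complex once $J$ is large. This proves the claim.

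In particular $\Bbbk\otimes_HP\in\cU$. If $\Hom(U,q^n\Bbbk)\ne0$, then $q^n\Bbbk$ is a summand of this complex, so it lies in $\cP(>\theta)$. If there is no such $U$, it lies in $\cP(\le\theta)$. Since $\theta$ is arbitrary, $q^n\Bbbk$ is semistable.
\end{proof}

We can now formulate the main result of this section. Say that $(Z,\cP)$ has \emph{slope $s$} if
\[
Z(q^n\Bbbk)=e^{-\pi\ii sn},\qquad q\,\cP(\phi)=\cP(\phi-s),\qquad\Bbbk\in\cP(0).
\]

\begin{thm}\label{thm-stability}
For every $0\le s<2/N$ there is a stability condition of slope $s$ on $\cD$.
\end{thm}

\subsection{Proof of Theorem \ref{thm-stability}}

Fix $0<s_0<2/N\le1$. By the definition of $N$, the number $c=\min_{0\le s\le s_0}|h(e^{-\pi\ii s})|$ is positive. Put $D=\dim H$ and $C=4D/c\geq4$. Choose $0<\eps<1/20$ and $\eta>0$ with
\[
s_0+\eps<2/N,\qquad 2C\pi\ell\eta<\sin\pi\eps.
\]
Then $\eta<\eps$ and $D\pi\ell\eta<c/2$.

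Slope $0$ is obtained by taking $\cP(0)$ to be the category of finite dimensional modules. It thus suffices to pass from a stability condition $\sigma_0$ of slope $s$ to one of slope $s'$, where $s<s'\le\min(s+\eta,s_0)$. The two central charges are not uniformly close, so we change the slope on larger and larger intervals of weights.

\paragraph{Approximation.}
For $L\ge0$ put
\[
f_L(n)=sn+(s'-s)\max(-L,\min(n,L)),\qquad Z_L(q^n\Bbbk)=e^{-\pi\ii f_L(n)}.
\]
For any $\sigma=(Z,\cP)$, let $\sigma^{(j)}$ have central charge $e^{\pi\ii sj}Z\circ q^j$ and semistable objects $q^{-j}\cP(\phi-sj)$ in phase $\phi$. Its mass function is $X\mapsto m_\sigma(q^jX)$.

We construct $\sigma_L=(Z_L,\cP_L)$, with mass $m_L$, such that $d(\sigma_L,\sigma_{L+1})\le\eps$ and
\begin{align}
d(\sigma_L^{(j)},\sigma_L)\le\eps,\quad m_L(q^jX)&\le2m_L(X)\qquad(0\le j\le\ell),\label{eq-shift}\\
\|X\|&\le Cm_L(X).\label{eq-mass}
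\end{align}

First we show that \eqref{eq-shift} implies \eqref{eq-mass}. A composition series of $H$ filters $X\otimes H$ by $D$ objects $q^jX$ with $0\le j\le\ell$. On the other hand, $X\otimes H$ is naturally isomorphic to the same tensor product with trivial action on $X$ \cite[Proposition 2.1]{Qi1}. Hence it is a direct sum of objects $q^nH[-i]$, one for each basis vector of degree $i$ and weight $n$ in the cohomology of $X$. Since $|f_L(n+j)-f_L(n)-sj|\le\ell\eta$, we have
\[
m_L(q^nH)\ge|Z_L(q^nH)|\ge c-D\pi\ell\eta\ge c/2.
\]
Therefore $\frac c2\|X\|\le m_L(X\otimes H)\le2Dm_L(X)$, which is \eqref{eq-mass}.

For $L=0$, \eqref{eq-shift} holds because $\sigma_0^{(j)}=\sigma_0$. Given $\sigma_L$, Lemma \ref{lemma-deform} with $\delta=\pi\eta$ produces $\sigma_{L+1}$. It satisfies $\|X\|\le2Cm_{L+1}(X)$ and $d(\sigma_{L+1}^{(j)},\sigma_{L+1})\le3\eps$. The central charges of $\sigma_{L+1}^{(j)}$ and $\sigma_{L+1}$ differ by at most $\pi\ell\eta$ on each $q^n\Bbbk$. Apply the lemma again, to $\sigma_{L+1}$ with the constant $2C$. By its uniqueness clause the resulting deformation is $\sigma_{L+1}^{(j)}$. This gives \eqref{eq-shift} for $L+1$ and completes the construction.

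By \eqref{eq-shift}, the functor $q$ lowers $\phi^\pm$ by at most $s+\eps<2/N$. So Lemma \ref{lemma-simple} applies. Each $q^n\Bbbk$ is $\sigma_L$-semistable of mass one, and consequently
\begin{equation}\label{eq-upper}
m_L(X)\le\|X\|.
\end{equation}
The phase of $\Bbbk$ is an even integer that changes by at most $\eps$ at each step. It is therefore always $0$.

\paragraph{Locality.}
Let $E\in\cP_L(\phi)$ have cohomology in (degree, weight) $=(i,n)$ and $(i',n')$, with $n<n'$. Both $q^nH[-i]$ and $q^{n'}H[-i']$ are summands of $E\otimes H$. By \eqref{eq-shift}, the phases of $E\otimes H$ lie in $[\phi-\ell s-\eps,\phi+\eps]$. Hence
\[
i-i'\le\phi^+(q^nH)-\phi^+(q^{n'}H)+\ell+1\le(s_0+\eps)(n'-n)+\ell+1.
\]
If $\Hom(q^n\Bbbk[-i],q^{n'}\Bbbk[1-i'])\ne0$, Lemma \ref{lemma-slope} also gives $i-i'+1\ge2(n'-n)/N$. Fix an integer
\[
M>\frac{\ell+2}{2/N-s_0-\eps}.
\]
The two inequalities force $n'-n<M$. So if $E$ has no weights in $[w,w+M)$, the connecting map $E_{<w}\to E_{\ge w}[1]$ is zero. Then $E\cong E_{<w}\oplus E_{\ge w}$, and both summands lie in $\cP_L(\phi)$.

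We deduce the following bound, which is independent of $L$.
\begin{itemize}
\item[$(*)$] If the weights of $X$ lie in $[-R,R]$, then those of its $\sigma_L$-HN factors have absolute value at most $R+M(C\|X\|+1)$.
\end{itemize}
Indeed, the factors $E_j$ satisfy $\sum_j\|E_j\|\le C\|X\|$ by \eqref{eq-mass} and \eqref{eq-upper}. Among the first $\lfloor C\|X\|\rfloor+1$ blocks of $M$ integers above $R$, some block $[w,w+M)$ contains no weight of any $E_j$. Apply $(-)_{\ge w}$ to the HN filtration. We obtain a filtration of $X_{\ge w}=0$ by semistable objects of strictly decreasing phases. By uniqueness of HN filtrations, all $(E_j)_{\ge w}$ vanish. The lower bound is proved in the same way, using $(-)_{<w}$.

\paragraph{The limit.}
Fix $X$, and let $E$ be a $\sigma_L$-HN factor of $X$ of phase $\phi$. Since $\|E\|\le C\|X\|$, two applications of $(*)$ bound the weights of the $\sigma_{L+1}$-HN factors of $E$ in terms of $X$ alone. For $L$ beyond this bound, $Z_L$ and $Z_{L+1}$ agree on these factors.

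We claim that then $E\in\cP_{L+1}(\phi)$. The factors have phases within $\eps$ of $\phi$, and their total charge has phase $\phi$. If the claim fails, the first factor $E'$ thus has phase greater than $\phi$. Both $E'$ and the cone of $E'\to E$ have all their $\sigma_L$-phases within $2\eps$ of $\phi$. So $E'$ is a subobject of $E$ in the heart $\cP_L((\phi-\frac12,\phi+\frac12])$. As $Z_L(E')=Z_{L+1}(E')$, it destabilizes $E$, a contradiction.

Hence the HN filtration of each object, with its phases, is eventually independent of $L$. Let $\cP(\phi)$ consist of the objects lying in $\cP_L(\phi)$ for all large $L$. Together with $Z(q^n\Bbbk)=e^{-\pi\ii s'n}$, this is a stability condition, and $\Bbbk\in\cP(0)$. The categories $q^{-1}\cP(\phi-s')$ define another one with the same central charge. By \eqref{eq-shift} the two are within distance $\eps+\eta<1$, so they are equal by (B1). Thus $(Z,\cP)$ has slope $s'$. \hfill$\Box$

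\section{Compact modules}

In this section $A=\bigoplus_{d\ge0}A_d$ is a \emph{positive} $H$-module algebra. This means that each $A_d$ is finite dimensional, $A_0$ is split semisimple, and $H$ acts on $A_0$ through the counit. Put $B=A\#H$. We write $\mathcal C(A,H)$ and $\cD(A,H)$ for the hopfological homotopy and derived categories of \cite{Qi1}. The compact objects of the latter form $\cD^c(A,H)$, with Grothendieck group $K_0(A,H)$. This group is a module over $\OH=K_0(\Bbbk,H)=\Z[q^{\pm1}]/(h(q))$.

\subsection{Cell modules}

Choose primitive idempotents $e_x\in A_0$, one for each simple $A_0$-module. The \emph{cells} are the $B$-modules $q^nAe_x$. A \emph{finite-cell module} is a $B$-module with a finite filtration whose subquotients are cells. We recall the following from \cite[Section 2]{Qi2}.
\begin{enumerate}
\item[(Q1)] Finite-cell modules are compact and cofibrant. Up to isomorphism, they form the triangulated subcategory of $\cD(A,H)$ generated by the cells.
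\item[(Q2)] Every compact object is isomorphic to a $B$-module summand of a finite-cell module.
\item[(Q3)] With the $A$-split exact sequences, $B$-modules form a Frobenius category whose stable category is $\mathcal C(A,H)$. Its projective objects are the summands of the modules $M\otimes H$.
\end{enumerate}

Let $\cE$ consist of the $B$-modules that are finitely generated projective over $A$. It is closed under extensions and under tensoring with finite dimensional $H$-modules. By (Q3) it is Frobenius, and its stable category $\underline\cE$ is a full subcategory of $\mathcal C(A,H)$. By (Q1) and (Q2), $\cD^c(A,H)$ is equivalent to the thick subcategory of $\underline\cE$ generated by the cells.

Since $M\otimes H\cong B\otimes_AM$, the projective objects of $\cE$ are projective $B$-modules. Hence $D^b(\cE)$ is a full subcategory of the ordinary derived category $D(B)$ of graded modules. As for any Frobenius category, $\cE\to\underline\cE$ extends to an exact functor \cite{KV}
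\begin{equation}\label{eq-stab}
D^b(\cE)\lra\underline\cE.
\end{equation}
We let $\cT$ denote the thick subcategory of $D(B)$ generated by the cells.

\subsection{The main theorem}

\begin{thm}\label{thm-main}
Let $A$ be a positive $H$-module algebra with $A_d=0$ for $0<d<N/2$. Then every object of $\cD^c(A,H)$ is isomorphic to a finite-cell module, and
\[
K_0(A,H)=\bigoplus_x\OH\cdot[Ae_x]
\]
is a free $\OH$-module on the classes $[Ae_x]$.
\end{thm}

We record two consequences before the proof.

\begin{cor}
Let $A$ be a positive $p$-DG algebra, with $\deg\partial=2$, such that $A_d=0$ for $0<d<p$. Then its Grothendieck group is $K_0(A_0)\otimes_\Z\Z[q]/(1+q^2+\cdots+q^{2p-2})$. \qed
\end{cor}

The second gives a sufficient condition for the K\"unneth formula, as asked for in \cite[Remark 2.21]{EQ}.

\begin{cor}
If $H$ is cocommutative and $A$, $A'$ satisfy the hypotheses of Theorem \ref{thm-main}, then $K_0(A\otimes A',H)\cong K_0(A,H)\otimes_{\OH}K_0(A',H)$.
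\end{cor}

\begin{proof}
The algebra $A\otimes A'$ satisfies the same hypotheses, and its cells are tensor products of cells.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

We will show that $\cT$ is generated by the cells without taking summands.

\paragraph{Phase estimates.}
Put $B_0=A_0\otimes H$, which is both a subalgebra and a quotient of $B$. Let $G:D(B)\to D(B_0)$ be restriction, $F=A\otimes_{A_0}(-)$ its left adjoint, and
\[
R=B_0\otimes^{\mathbf L}_B(-)=A_0\otimes^{\mathbf L}_A(-).
\]
Then $RF\cong\Id$. Both $F$ and $G$ are exact on modules. So the mapping cone of the counit defines an exact functor $\Theta$ and a natural triangle
\[
FGY\lra Y\xrightarrow{\ \iota_Y\ }\Theta Y.
\]
By adjunction, $\iota_Y$ kills every map $FV\to Y$.

The bounded derived category $\cD_0$ of finite dimensional $B_0$-modules is a finite product of copies of $\cD$. Fix $0<s<2/N$, give each copy the same stability condition of slope $s$, and put
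\[
\kappa=1-sN/2>0.
\]
For $Y\in D(B_0)$, write $Y\le\theta$ if $\Hom(U,Y)=0$ for all $U\in\cP(>\theta)$. This condition passes to extensions and summands, and it implies $q^dY[j]\le\theta+j-sd$.

Call $Y\in D(B_0)$ \emph{tame} if its cohomology lies in finitely many degrees, is finite dimensional in each weight, and vanishes in low weights. Let $\cX\subset D(B)$ consist of the objects isomorphic in $D(A)$ to a bounded complex of locally finite projective modules with weights bounded below. This is a triangulated subcategory containing $\cT$. The functors $G$ and $R$ send $\cX$ to tame objects, and $F$ sends tame objects to $\cX$. In particular, $\Theta$ preserves $\cX$.

\begin{lemma}\label{lemma-phase}
\begin{enumerate}
\item If $Y$ is tame, with cohomology in degrees $\ge-c$ and weights $\ge w$, then $Y\le c-sw$.
\item For tame $Y$ and any $\theta$, there is a map $V\to Y$ with $V\in\cP(>\theta)$ whose cone is $\le\theta$.
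\item If $Y\in\cX$ and $RY\le\theta$, then $R\Theta Y\le\theta+\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U\in\cP(>c-sw)$. It has a resolution by finitely generated projectives, so $\Hom(U,Y_{\ge w'})=0$ for large $w'$. The quotient $Y_{<w'}$ is a finite extension of shifted simple modules of phases at most $c-sw$. Hence $\Hom(U,Y)=0$.

(2) By (1), we may choose $w$ with $Y_{\ge w}\le\theta-1$. Let $V$ be the part of the HN filtration of $Y_{<w}\in\cD_0$ with phases greater than $\theta$. The map $V\to Y_{<w}$ lifts to $Y$, since $Y_{\ge w}[1]\le\theta$. The cone of the lift is an extension of two objects that are $\le\theta$.

(3) Let $P$ be a projective resolution of $Y$ over $B$. Then $R\Theta Y$ is the cone of $P\to P/A_{>0}P$, that is, $(A_{>0}P)[1]$. Filter $A_{>0}P$ by the subcomplexes $A_{\ge d}P$. They are tame, with cohomology in a fixed range of degrees and in weights tending to infinity with $d$. By (1), $A_{\ge d}P\le\theta-1$ for large $d$.

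The subquotients are $A_d\otimes_{A_0}RY$, with $H$ acting only on the second factor. Each of their components in $\prod_xD(H)$ is a finite sum of components of $q^dRY$. They vanish for $0<d<N/2$, and otherwise are $\le\theta-sd\le\theta-1+\kappa$. The claim follows.
\end{proof}

\paragraph{D\'evissage.}
Say that $X\in D(B)$ has \emph{level at most $n$} if it is a summand of an iterated extension of $n$ objects $FV$ with $V\in\cD_0$. Every object of $\cT$ has finite level, and the level does not depend on $s$. Let $\cT'$ be the triangulated subcategory generated by the cells. It contains every such $FV$.

\begin{lemma}\label{lemma-round}
Let $X$ have level at most $n$, with $n\kappa\le1/4$. Suppose that $RX\in\cP((b,a])$, where $b\le a$. Then there is a map $X\to X'$ with cone in $\cT'$, such that $X'$ has level at most $2n$ and $RX'\in\cP((b,a-\frac14])$.
\end{lemma}

\begin{proof}
Put $\theta=a-\frac12$ and $X_0=X$. Given $X_j$, Lemma \ref{lemma-phase}(2) provides $V_j\to GX_j$ with $V_j\in\cP(>\theta)$ and cone $K_j\le\theta$. Complete the adjoint map to a triangle
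\[
FV_j\lra X_j\xrightarrow{\ \alpha_j\ }X_{j+1}.
\]
Set $X'=X_n$ and $\alpha=\alpha_{n-1}\cdots\alpha_0$. The cone of $\alpha$ is an iterated extension of the $n$ objects $FV_j[1]$, so it lies in $\cT'$ and $X'$ has level at most $2n$. The cone of $R\alpha$ lies in $\cP(>a+\frac12)$, and thus $RX'\in\cP(>b)$.

It remains to prove the upper bound. The octahedral axiom for $FV_j\to FGX_j\to X_j$ gives a triangle
\[
FK_j\lra X_{j+1}\xrightarrow{\ \beta_j\ }\Theta X_j,\qquad\beta_j\alpha_j=\iota_{X_j}.
\]
Define $\gamma_j:X_j\to\Theta^jX$ by $\gamma_0=\Id$ and $\gamma_{j+1}=\Theta(\gamma_j)\beta_j$. The fiber $K$ of $\gamma_n$ is an iterated extension of the objects $\Theta^{n-1-j}FK_j$. Lemma \ref{lemma-phase}(3) gives
\[
RK\le\theta+n\kappa\le a-\tfrac14,\qquad R\Theta^nX\le a+n\kappa\le a+\tfrac14.
\]

By naturality, $\gamma_n\alpha=\iota_{\Theta^{n-1}X}\cdots\iota_{\Theta X}\,\iota_X$. Each of these $n$ factors kills all maps from objects $FV$. By induction on $n$, such a composite kills all maps from an object of level at most $n$; this is the usual ghost lemma. Hence $\gamma_n\alpha=0$.

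So $R\gamma_n$ factors through the cone of $R\alpha$. That cone has phases greater than $a+\frac12$, while $R\Theta^nX\le a+\frac14$. Therefore $R\gamma_n=0$, and $RX'$ is a summand of $RK$. This gives $RX'\le a-\frac14$.
\end{proof}

\paragraph{Conclusion.}
Let $X\in\cT$ have level at most $n$. The object $RX$ is a finite extension of shifted simple modules, whose phases $-i-sw$ stay bounded as $s$ varies. So there are integers $b<a$, independent of $s$, with $RX\in\cP((b,a])$. Put $J=4(a-b)$, and now choose $s$ so close to $2/N$ that $2^Jn\kappa\le1/4$.

Applying Lemma \ref{lemma-round} $J$ times gives a map $X\to X'$ with cone in $\cT'$ and $RX'=0$. As $X'$ is perfect over $A$, the graded Nakayama lemma gives $X'=0$. Thus $X\in\cT'$, and $\cT=\cT'$.

By (Q2), a compact hopfological module is represented by some $M\in\cE\cap\cT$. We have just shown that $M$ is built from cells by shifts and cones in $D^b(\cE)$. Applying \eqref{eq-stab} and (Q1), we see that $M$ is isomorphic in $\cD(A,H)$ to a finite-cell module.

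In particular the classes $[Ae_x]$ generate $K_0(A,H)$. Their independence is already in \cite{Qi2}: the functor $M\mapsto M/A_{>0}M$ sends them to the standard basis of $K_0(A_0,H)=\bigoplus_x\OH$. \hfill$\Box$

\section{Special examples}

In this section we show that the gap in Theorem \ref{thm-main} cannot be lowered, even for trivial actions.

\begin{thm}\label{thm-sharp}
Assume that $S^2=\Id$, and let $g$ be an integer with $0<g<N/2$. There is a grading on
\[
A=\Bbbk[x,y,z]/(x^2,y^2,z^2),\qquad\deg x=\deg z=g\le\deg y,
\]
such that, for the trivial $H$-action, $K_0(A,H)$ is not generated by $[A]$ over $\OH$. In particular, some compact object has no finite-cell representative.
\end{thm}

\begin{cor}
Suppose that $p$ is odd, or more generally that $S^2=\Id$, and let $g\ge1$ be an integer. Each conclusion of Theorem \ref{thm-main} holds for all positive $A$ with $A_d=0$ for $0<d<g$ if and only if $g\ge N/2$. \qed
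\end{cor}

\subsection{A retract}

By Lemma \ref{lemma-slope} there is an odd $m\ge3$ with $w:=t_m\ge g(m+2)$. Put $\deg y=w-g(m+1)$. We use homological degrees from now on.

Let $P$ be the complex of free $A$-modules with basis $v_1,\dots,v_m$, where $v_j$ has degree $j-1$ and weight $g(j-1)$. Define its differential and an endomorphism $f$ by
\[
dv_1=0,\quad f(v_1)=zv_m,\qquad dv_j=zv_{j-1},\quad f(v_j)=0\quad(j>1).
\]
Then $df=fd=f^2=0$, and $xyf$ has even degree $m-1$ and weight $w$. Let $E=\Bbbk[e]/(e^2)$ be the DG algebra with zero differential, where $e$ has that degree and weight. Write $Y$ for $P$ regarded as a DG $A\otimes E$-module on which $e$ acts by $xyf$.

\begin{lemma}\label{lemma-retract}
The DG module $Y$ is a summand of a finite extension of shifted copies of $A$ on which $e$ acts by zero.
\end{lemma}

\begin{proof}
Following \cite{ABI,Qi2}, let $Q$ be free over $A$ on $a,b_1,b_2,c$, of weights $0$, $\deg x$, $\deg y$, $\deg xy$. Define an operator $\nu$ with $\nu^2=0$ by
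\[
\nu a=c+yb_1-xb_2,\qquad\nu b_1=xc,\qquad\nu b_2=yc,\qquad\nu c=0.
\]
Let $e$ act on $Q\otimes_AP$ by $\nu\otimes f$. The flag $c,b_1,b_2,a$, refined by the flag $v_1,\dots,v_m$, exhibits this as an extension of the required kind.

Now put $u_1=b_1-xa$ and $u_2=b_2-ya$. Then $a,\nu a,u_1,u_2$ is a basis of $Q$, with $\nu u_1=-xyu_1$ and $\nu u_2=xyu_2$. So $Au_2\otimes_AP$, which is a weight shift of $Y$, is a summand.
\end{proof}

Choose a normalized bar cocycle $u:(H_{>0})^{\otimes m}\to\Bbbk$, supported in weight $w$, that is nonzero on $\Tor_m^H(\Bbbk,\Bbbk)$. Let $\widetilde H\to H$ be the cobar--bar resolution. The DG algebra $\widetilde H$ is freely generated by the tensors $[h_1|\cdots|h_j]$, in degree $j-1$. Define
\[
\rho:\widetilde H\lra E,\qquad[h_1|\cdots|h_m]\mapsto u(h_1,\dots,h_m)\,e,
\]
with all other generators sent to zero. This is a map of DG algebras, because $u$ is a cocycle and $e^2=0$.

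Restrict $Y$ along $\rho$, and let $X$ be its image under the equivalence $D(A\otimes\widetilde H)\cong D(A\otimes H)=D(B)$. By Lemma \ref{lemma-retract}, $X\in\cT$.

\subsection{The Hochschild obstruction}

We use Keller's functoriality theorem \cite[Section 2]{Ke}. A DG $(\Gamma,A)$-bimodule $M$ that is perfect over $A$ induces a map
\[
\chi_M:\HH_*(\Gamma)\lra\HH_*(A)
\]
commuting with Connes' operator $\mathsf B$. This map is invariant under quasi-isomorphisms, additive in triangles, and compatible with restriction along maps of DG algebras.

\begin{lemma}\label{lemma-nonzero}
The map $\chi_X:\HH_m(H)\to\HH_m(A)$ is nonzero.
\end{lemma}

\begin{proof}
Identify $\HH_*(H)$ with $\HH_*(\widetilde H)$, so that $\chi_X=\chi_Y\rho_*$. For an augmented algebra $\Gamma$, applying the augmentation to the zeroth tensor factor gives a natural map $\HH_*(\Gamma)\to\Tor^\Gamma_*(\Bbbk,\Bbbk)$. For $\Gamma=H$ it has the section
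\[
h_1\otimes\cdots\otimes h_m\mapsto S(h_{1(1)}\cdots h_{m(1)})\otimes h_{1(2)}\otimes\cdots\otimes h_{m(2)}.
\]
This commutes with all face maps. For the last face one uses that $h_{(2)}S(h_{(1)})$ is the counit of $h$, which holds since $S=S^{-1}$.

On $\Tor_m$, the map $\rho$ is given up to sign by $u$. Hence $\rho_*$ is nonzero on $\HH_m(H)$. The normalized Hochschild complex of $E$ is spanned in degree $m$ by $1\otimes e=\mathsf B(e)$, so the class of $\mathsf B(e)$ lies in the image of $\rho_*$. It remains to show that $\mathsf B\chi_Y(e)\ne0$.

The class $\chi_Y(e)$ is the Hochschild trace of the endomorphism $xyf$ of $P$. For a closed endomorphism $\varphi$ of a finite free complex $(P,d)$, this trace is represented by $\sum_j\pm\,\mathrm{str}(\varphi\otimes d^{\otimes j})$, where $\mathrm{str}$ is the generalized matrix supertrace (see \cite{Shk}). Here only $j=m-1$ contributes, through the loop $v_1\to v_m\to\cdots\to v_1$. Thus
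\[
\chi_Y(e)=\pm[xyz\otimes z^{\otimes(m-1)}].
\]
Write $A=A'\otimes A''$, with $A'=\Bbbk[x,y]/(x^2,y^2)$ and $A''=\Bbbk[z]/(z^2)$. Under the K\"unneth isomorphism this class is $\pm[xy]\otimes\zeta$, where $\zeta=[z^{\otimes m}]\in\HH_{m-1}(A'')$.

In the normalized complex of $A''$, the boundaries in degree $m-1$ are spanned by the boundary of $1\otimes z^{\otimes m}$. This is $(1+(-1)^m)z^{\otimes m}=0$, so $\zeta\ne0$. On homology, $\mathsf B$ is a derivation for the K\"unneth product \cite[Section 4.3]{Lo}. The component of $\mathsf B\chi_Y(e)$ in $\HH_1(A')\otimes\HH_{m-1}(A'')$ is therefore $\pm(y\,dx+x\,dy)\otimes\zeta$. It is nonzero, because
\[
\HH_1(A')=\Omega^1_{A'}=(A'dx\oplus A'dy)/(2x\,dx,\ 2y\,dy).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The assignment $M\mapsto\chi_M|_{\HH_m(H)}$ is additive on exact sequences in $\cE$. On a cell, $H$ acts through the counit, so $\chi_M$ factors through $\HH_m(\Bbbk)=0$. Projective objects of $\cE$ are free over $A\otimes H$, hence finite-cell, and $\chi$ vanishes on them as well. We obtain a homomorphism
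\[
K_0(A,H)\lra K_0(\underline\cE)\lra\Hom_\Bbbk(\HH_m(H),\HH_m(A))
\]
that kills $\OH\cdot[A]$.

Objects of $\cT$ are perfect over $A$, so truncating their projective resolutions over $B$ shows that $\cT\subset D^b(\cE)$. The functor \eqref{eq-stab} therefore sends $X$ to an object of $\cD^c(A,H)$. On its class the homomorphism takes the value $\chi_X$, which is nonzero by Lemma \ref{lemma-nonzero}.
\end{proof}

\begin{thebibliography}{GJN}

\bibitem[ALT]{ALT} A.~Aravena, P.~Liu and J.~Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.

\bibitem[ABI]{ABI} L.~Avramov, R.-O.~Buchweitz and S.~Iyengar, \emph{Class and rank of differential modules}, Invent. Math. 169 (2007).

\bibitem[Br]{Br} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).

\bibitem[BL]{BL} R.~Burklund and I.~Levy, \emph{On the $K$-theory of regular coconnective rings}, arXiv:2112.14723.

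\bibitem[EQ]{EQ} B.~Elias and Y.~Qi, \emph{An approach to categorification of some small quantum groups II}, arXiv:1302.5478.

\bibitem[GJN]{GJN} J.~O.~G\'omez, G.~Jasso and M.~Nielsen, \emph{Hopfological algebra, revisited}, arXiv:2606.19485.

\bibitem[HLR]{HLR} D.~Halpern-Leistner and A.~Robotis, \emph{The space of augmented stability conditions}, preprint (2025).

\bibitem[Ik]{Ik} A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).

\bibitem[IQ]{IQ} A.~Ikeda and Y.~Qiu, \emph{$q$-stability conditions on Calabi--Yau-$\mathbb X$ categories}, Compos. Math. 159 (2023).

\bibitem[Ke]{Ke} B.~Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra 123 (1998).

\bibitem[KN]{KN} B.~Keller and P.~Nicol\'as, \emph{Weight structures and simple dg modules for positive dg algebras}, Int. Math. Res. Not. (2013).

\bibitem[KV]{KV} B.~Keller and D.~Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987).

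\bibitem[Kh]{Kh} M.~Khovanov, \emph{Hopfological algebra and categorification at a root of unity: the first steps}, arXiv:math/0509083.

\bibitem[Li]{Li} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem[Lo]{Lo} J.-L.~Loday, \emph{Cyclic Homology}, second edition, Springer, 1998.

\bibitem[Mo]{Mo} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS 82, AMS, 1993.

\bibitem[Po]{Po} A.~Polishchuk, \emph{Constant families of $t$-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).

\bibitem[Qi1]{Qi1} Y.~Qi, \emph{Hopfological algebra}, Compos. Math. 150 (2014), arXiv:1205.1814.

\bibitem[Qi2]{Qi2} Y.~Qi, \emph{Stable cellularity in hopfological algebra}, arXiv:2609.28295.

\bibitem[Ra]{Ra} D.~Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. 98 (1976).

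\bibitem[Sch]{Sch} O.~Schn\"urer, \emph{Perfect derived categories of positively graded DG algebras}, Appl. Categ. Structures 19 (2011).

\bibitem[Shk]{Shk} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem[To]{To} Y.~Toda, \emph{Gepner type stability conditions on graded matrix factorizations}, Algebr. Geom. 1 (2014).

\end{thebibliography}

\end{document}
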